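\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ii{{\mathrm i}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Edgeworth expansion\\ in distribution norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a normalized sum of independent random vectors which satisfy Doeblin's condition and need not have the same law. Bally, Caramellino and Poly obtained an Edgeworth expansion for $\E(\partial_\gamma f(S_n))$ whose error involves the derivatives of $f$ only through an exponentially small term. Their proof combines an iterated Lindeberg decomposition with a Malliavin type calculus. We derive the theorem, in every dimension and at every order, from three elementary lemmas: a Taylor expansion of a product, a bound for a conditional characteristic function, and an integration by parts on $\R^d$. The argument also yields the optimal threshold for the exponential rate, which corrects the value printed in the original statement.
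\end{abstract}

\tableofcontents

\parindent 0pt

\section{Introduction}

$\quad$ \textbf{The framework.} Let $Y_1,\ldots,Y_n$ be independent centered random vectors in $\R^m$ with identity covariance, and let $C_{n,k}$ be $d\times m$ matrices. Suppose that
\[
S_n=\frac1{\sqrt n}\sum_{k=1}^nC_{n,k}Y_k
\]
has identity covariance and that the moments of $C_{n,k}Y_k$ are bounded uniformly in $k$. The problem is to compare $S_n$ with a standard normal vector $W$, corrected by the Edgeworth polynomial $\Phi_{n,N}$ of order $N$.

\smallskip

$\quad$ \textbf{Smooth and general test functions.} For smooth test functions, moment conditions are enough (G\"otze and Hipp \cite{GH}). For measurable ones the laws must have some regularity. In the identically distributed case this goes back to Prohorov \cite{P}, and the corresponding expansions are in Bhattacharya and Rao \cite[Section 19]{BR}. Splitting methods were applied to total variation estimates by Nourdin and Poly \cite{NP} and by Bally and Caramellino \cite{BC}. Expansions for non identical laws under a weak Cram\'er condition are due to Angst and Poly \cite{AP}.

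\smallskip

$\quad$ \textbf{Convergence in distribution norms.} Assume Doeblin's condition, that is, each law dominates a fixed multiple of the Lebesgue measure on a ball of fixed radius. The main theorem of Bally, Caramellino and Poly \cite[Theorem 2.3]{BCP} says that, for $|\gamma|=q$,
\begin{equation}\label{intro}
\big|\E(\partial_\gamma f(S_n))-\E(\partial_\gamma f(W)\Phi_{n,N}(W))\big|
\le C\Big(\frac{L_0(f)}{n^{(N+1)/2}}+L_q(f)e^{-cn}\Big).
\end{equation}
Here $L_j(f)$ is a polynomially weighted bound for the derivatives of $f$ up to order $j$. The estimate was used in \cite{BCP2} to study the roots of random trigonometric polynomials.

The proof in \cite{BCP} iterates Lindeberg's decomposition and expands each term by forward and backward Taylor formulas. It then builds a Malliavin calculus on the smooth parts of the $Y_k$, estimates the integration by parts weights, and regularizes $f$ with a super kernel. The regularization step was later put in a lighter abstract form \cite{BCP3}, which still uses the weights and the super kernel. We know of no other proof of (\ref{intro}) in this generality.

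We prove (\ref{intro}) for all $n\ge1$, under the same hypotheses and with the same polynomial $\Phi_{n,N}$. Two details of the constants printed in \cite{BCP} need to be corrected, as Remark \ref{compare} explains.

\smallskip

$\quad$ \textbf{The method.} We use characteristic functions, in three steps.
\begin{enumerate}
\item The polynomial $\Phi_{n,N}$ is read directly from the product $\prod_k\E e^{\ii t\cdot C_{n,k}Y_k/\sqrt n}$ (Lemma \ref{taylor}).
\item After an event of exponentially small probability is removed, the characteristic function of $S_n$ decays like any prescribed power of $|t|$, uniformly in $n$ (Lemma \ref{split}). Fourier inversion then gives an expansion of the remaining density, and of its derivatives, in the uniform norm.
\item An integration by parts turns this uniform bound into a weighted $L^1$ bound (Lemma \ref{ibp}). It costs a square root, so we expand to order $2N+1$ instead of $N$.
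\end{enumerate}
The third step is also what makes the argument shorter than the classical Fourier method of \cite[Sections 9 and 19]{BR}. There, polynomial weights are obtained by estimating derivatives of the expansion of the characteristic function. Those estimates save moments, which is unnecessary here because all moments are assumed finite. We need no such derivatives, no cumulants and no truncation of the summands.

The ingredients have precedents. The splitting is Nummelin's \cite{Nu}, and the idea of discarding the event on which the smooth parts degenerate, with a covering of the sphere to estimate it, is taken from \cite{BCP}. Fourier inversion for derivatives of densities is standard; see for instance \cite[Section 10]{BCG}. Lemma \ref{ibp} is an interpolation inequality of Gagliardo--Nirenberg type, and trading a power of the rate for a stronger distance is the theme of \cite{BCP3}.

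\section{Notation and main results}\label{results}

Put $X_k=C_{n,k}Y_k$ and $\sigma_k=C_{n,k}C_{n,k}^*$, and let $\mu$ be the law of $S_n$. We assume
\begin{equation}\label{hyp}
\frac1n\sum_{k=1}^n\sigma_k=\mathrm{Id}_d,\qquad
\max_{k\le n}\E(|X_k|^p)\le{\mathrm C}_p(Y)\quad\mbox{for every }p.
\end{equation}
We fix a number $\lambda$ such that $\sigma_k\le\lambda\,\mathrm{Id}_d$ for all $k$. The choice $\lambda={\mathrm C}_2(Y)$ is always possible.

We write $\<x\>=(1+|x|^2)^{1/2}$ and $\widehat\nu(t)=\int e^{\ii t\cdot x}\nu(dx)$. For $p\ge2$, independent centered real variables satisfy the Marcinkiewicz--Zygmund inequality
$\E|\sum_{k=1}^n\xi_k|^p\le c_p\,n^{p/2-1}\sum_{k=1}^n\E|\xi_k|^p$ (see \cite[Chapter 2]{Pe}). Applied to each coordinate, it gives
\begin{equation}\label{MZ}
\E(\<S_n\>^p)\le c_{p,d}\,(1+{\mathrm C}_p(Y)).
\end{equation}

\subsection{Doeblin's condition and the splitting}

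We write $Y_k\in{\mathfrak D}(r,\varepsilon)$ if there is a point $y_k$ such that
\[
\P(Y_k\in A)\ge\varepsilon\,\mathrm{Leb}(A\cap B(y_k,2r))\quad\mbox{for every Borel set }A\subset\R^m.
\]
The measure on the right has mass $\theta=\varepsilon\,\mathrm{Leb}(B(0,2r))\in(0,1]$. The law of $Y_k$ is thus a mixture, and we may assume that
\begin{equation}\label{numm}
Y_k=\chi_kV_k+(1-\chi_k)U_k,
\end{equation}
where $\chi_k$ is Bernoulli with mean $\theta$, $V_k$ is uniform on $B(y_k,2r)$, and all the $\chi_k,V_k,U_k$ are independent. We set
\[
c_*=\frac1\lambda\log\frac1{1-\theta}\in(0,\infty].
\]

\subsection{Main results}

A multiindex is a finite, possibly empty, sequence $\alpha$ in $\{1,\ldots,d\}$, and $|\alpha|$ is its length. We put $x^\alpha=\prod_ix_{\alpha_i}$ and $\partial_\alpha=\prod_i\partial_{x_{\alpha_i}}$. The class $C^q_{\rm pol}(\R^d)$ consists of the $C^q$ functions for which there are constants $L_j(f),l_j(f)\ge0$ with
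\[
\sum_{|\alpha|\le j}|\partial_\alpha f(x)|\le L_j(f)(1+|x|)^{l_j(f)},\qquad 0\le j\le q.
\]

Let $G_k$ be a centered Gaussian vector with covariance $\sigma_k$. Define
\[
D_k^{(l)}=\sum_{|\alpha|=l}\big(\E(X_k^\alpha)-\E(G_k^\alpha)\big)\partial_\alpha,\qquad
L_{\sigma_k}=\sum_{a,b=1}^d\sigma_k^{a,b}\partial_{x_a}\partial_{x_b},
\]
so that $D_k^{(l)}=0$ for $l\le2$. For $j\ge1$ set
\begin{align}
B_{k,j}&=\sum_{\substack{l\ge3,\ l'\ge0\\ l+2l'=j+2}}\frac1{l!}D_k^{(l)}\,\frac{(-1)^{l'}}{2^{l'}l'!}L_{\sigma_k}^{l'},\label{B}\\
\Gamma_{n,j}&=\sum_{h=1}^j\frac1{n^h}\sum_{1\le k_1<\cdots<k_h\le n}\ \sum_{\substack{j_1,\ldots,j_h\ge1\\ j_1+\cdots+j_h=j}}B_{k_1,j_1}\cdots B_{k_h,j_h}.\label{Gamma}
\end{align}
These $\Gamma_{n,j}$ are the operators of \cite[Section 2.2]{BCP}, with the terms grouped by the values $j_i=l_i+2l_i'-2$. The further constraints $l_i\le N+2$ and $l_i'\le\lfloor N/2\rfloor$ imposed there hold automatically when $j\le N$.

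Let $g$ be the density of $W$ and let $H_\alpha=(-1)^{|\alpha|}g^{-1}\partial_\alpha g$ be the Hermite polynomials. For $\Gamma=\sum a_\alpha\partial_\alpha$ we write $H_\Gamma=\sum a_\alpha H_\alpha$ and $\Gamma(\ii t)=\sum a_\alpha(\ii t)^\alpha$. The Edgeworth polynomial and the associated signed density are
\[
\Phi_{n,N}=1+\sum_{j=1}^Nn^{-j/2}H_{\Gamma_{n,j}},\qquad g_N=\Phi_{n,N}\,g.
\]
Integration by parts gives
\begin{equation}\label{ghat}
\widehat g_N(t)=e^{-|t|^2/2}\Big(1+\sum_{j=1}^Nn^{-j/2}\Gamma_{n,j}(\ii t)\Big).
\end{equation}
The operator $B_{k,j}$ is homogeneous of order $j+2$, and $\Gamma_{n,j}$ has order at most $3j$. The coefficients of both are bounded in terms of $d,j,\lambda$ and ${\mathrm C}_{j+2}(Y)$, because (\ref{Gamma}) contains at most $n^h$ tuples $(k_1,\ldots,k_h)$.

\begin{theorem}\label{main}
Assume (\ref{hyp}) and $Y_k\in{\mathfrak D}(r,\varepsilon)$ for all $k$. Let $N,q\ge0$ be integers and let $0<c<c_*$. For every $n\ge1$, every $f\in C^q_{\rm pol}(\R^d)$ and every $\gamma$ with $|\gamma|=q$,
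\begin{equation}\label{est}
\big|\E(\partial_\gamma f(S_n))-\E(\partial_\gamma f(W)\Phi_{n,N}(W))\big|
\le C\Big(\frac{L_0(f)}{n^{(N+1)/2}}+L_q(f)e^{-cn}\Big).
\end{equation}
The constant $C$ depends only on $d,m,r,\varepsilon,\lambda,c,N,q,p$ and ${\mathrm C}_p(Y)$, where $p$ is any integer with
\[
p\ge\max\{2N+4,\ 2l_0(f)+d+1,\ l_q(f)\}.
\]
\end{theorem}

\begin{remark}\label{compare}\rm
The introduction of \cite{BCP} states (\ref{est}) with some $c>0$ depending on $r,\varepsilon$ and the moments, and this is also the form used in \cite[Section 3]{BCP2}. Theorem 2.3 and Remark 2.4 of \cite{BCP} (we refer to the arXiv text) give more specific constants, which compare with ours as follows.

\smallskip

(i) The rate printed there is $c={\mathfrak m}_r^2/32$, where ${\mathfrak m}_r$ is the integral of a cut-off function depending on $r$. It involves neither $\varepsilon$ nor $\lambda$, and it is false in general. Section \ref{ex-rate} gives a counterexample and shows that no rate $c>c_*$ can hold for all arrays. Theorem \ref{main} gives every smaller rate than $c_*$. In particular, if ${\mathfrak m}_r$ is read as $\P(\chi_k=1)$, as it is in the proof in \cite{BCP}, we recover the printed rate whenever $\lambda\le32$.

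\smallskip

(ii) The statement in \cite{BCP} names the moment of order $2(N+3)\vee2l_0(f)$, but the constant actually given there involves the orders $16d(2q+(N+1)(N+3))$ and $2l_0(f)$. A moment of order $l_q(f)$ has to be added (Section \ref{ex-mom}). Appendix \ref{app} shows that, with this addition, our method needs no higher moment than that constant does. We do not write $C$ in closed form.
\end{remark}

\subsection{Convergence in distribution norms}

The theorem follows from a description of $\mu$ in which no test function appears.

\begin{proposition}\label{dens}
Under the hypotheses of Theorem \ref{main}, let $l\ge0$ and let $p\ge\max\{2N+4,2l+d+1\}$ be an integer. For every $n\ge1$ one can write $\mu=v(x)dx+\rho$, with $\rho\ge0$ and $0\le v\in C^q(\R^d)$, in such a way that
\[
\int\<x\>^p\rho(dx)\le Ce^{-cn},\qquad
\max_{|\gamma|\le q}\int\<x\>^l\,|\partial_\gamma(v-g_N)(x)|\,dx\le\frac C{n^{(N+1)/2}}.
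\]
\end{proposition}

Here and below, $C$ may change from line to line. It depends only on the quantities listed in Theorem \ref{main} and on the auxiliary orders $M,J$ introduced later, and never on $n$. The proofs are in Sections \ref{expo} and \ref{general}, which do not use Section \ref{examples}.

\section{Examples}\label{examples}

Take $d=m=q=1$ and fix $x_0\in\R$ and $l\ge0$. Choose a smooth function $\zeta$, supported in $[-1,1]$, with $\zeta'(0)=1$, and put $f_\delta(x)=\delta\zeta((x-x_0)/\delta)$ for $0<\delta\le1$. We can take $l_0(f_\delta)=0$, $L_0(f_\delta)=O(\delta)$, $l_1(f_\delta)=l$ and $L_1(f_\delta)=O((1+|x_0|)^{-l})$. Moreover $f_\delta'\to1_{\{x_0\}}$ boundedly as $\delta\to0$. Hence any estimate of the form (\ref{est}) implies
\begin{equation}\label{atom}
(1+|x_0|)^l\,\P(S_n=x_0)\le Ce^{-cn}.
\end{equation}

\subsection{The exponential rate}\label{ex-rate}

Fix $\theta\in(0,1)$ and $\lambda\ge1$, and set $r=\sqrt{3/(4\theta)}$. Let $Y_k$ be uniform on $[-2r,2r]$ with probability $\theta$, and zero otherwise. It is centered, has variance one, and belongs to ${\mathfrak D}(r,\theta/(4r))$. With $n'=\lceil n/\lambda\rceil$, take $C_{n,k}=\sqrt{n/n'}$ for $k\le n'$ and $C_{n,k}=0$ for $k>n'$. Then
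\[
\P(S_n=0)=(1-\theta)^{n'}\ge(1-\theta)e^{-c_*n},
\]
so (\ref{atom}) forces $c\le c_*$.

For $\lambda=1$ and $\theta=1/12$ we get $r=3$ and $c_*<1/11$. The cut-off function of \cite{BCP} equals one on $\{y^2\le r\}$, so ${\mathfrak m}_r\ge2\sqrt3$ and ${\mathfrak m}_r^2/32\ge3/8>c_*$.

\subsection{The moment of order $l_q(f)$}\label{ex-mom}

Take $\lambda=1$ in the previous example and fix $p>2$. Move a mass $R^{-p}$ from the origin to the points $\pm R$, in equal parts, and rescale to variance one. As $R\to\infty$ these laws satisfy Doeblin's condition uniformly, and their moments of order $p$ stay bounded. For fixed $n$, the sum $S_n$ has an atom of mass at least a constant times $R^{-p}$ at a point $x_0\sim R/\sqrt n$. If $l>p$, the left side of (\ref{atom}) is unbounded. So moments of order less than $l_q(f)$ cannot control $C$.

\section{The case of exponential test functions}\label{expo}

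\begin{lemma}\label{taylor}
Let $M\ge1$ with $M+3\le p$. If $\<t\>^3\le\sqrt n$, then
\[
|\widehat\mu(t)-\widehat g_M(t)|\le C\,n^{-(M+1)/2}\<t\>^{3M+3}e^{-|t|^2/2}.
\]
\end{lemma}

\textbf{Proof.} Define
\[
h_k(s)=\big(\E e^{\ii s\cdot X_k}-\E e^{\ii s\cdot G_k}\big)\,e^{\sigma_ks\cdot s/2}.
\]
The normalization in (\ref{hyp}) gives $e^{|t|^2/2}\widehat\mu(t)=\prod_k(1+h_k(t/\sqrt n))$. The two factors of $h_k$ have the Taylor series $\sum_lD_k^{(l)}(\ii s)/l!$ and $\sum_{l'}(-L_{\sigma_k}(\ii s)/2)^{l'}/l'!$, and their derivatives up to order $M+3$ are bounded by $C$ on the unit ball. By (\ref{B}),
\begin{equation}\label{hk}
\Big|h_k(s)-\sum_{j=1}^MB_{k,j}(\ii s)\Big|\le C|s|^{M+3},\qquad|s|\le1.
\end{equation}
Fix $t$ and consider the polynomial
\[
F(z)=\prod_{k=1}^n\Big(1+\frac1n\sum_{j=1}^Mz^jB_{k,j}(\ii t)\Big)=\sum_{j\ge0}F_jz^j.
\]
By (\ref{Gamma}), $F_j=\Gamma_{n,j}(\ii t)$ for $1\le j\le M$.

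Put $\tau=\<t\>^3$ and $z=n^{-1/2}$, so that $\tau z\le1$. Since $|B_{k,j}(\ii t)|\le C\<t\>^{j+2}\le C\tau^j$, we have $\sum_j|F_j|\tau^{-j}\le(1+C/n)^n\le e^C$. With (\ref{ghat}) this yields
\[
\big|F(z)-e^{|t|^2/2}\widehat g_M(t)\big|\le\sum_{j>M}|F_j|z^j\le C(\tau z)^{M+1}.
\]
By (\ref{hk}) and homogeneity, the $k$th factor of $F(z)$ differs from $1+h_k(zt)$ by at most $C|zt|^{M+3}\le Cn^{-1}(\tau z)^{M+1}$. Both have modulus at most $1+C/n$. Exchanging the $n$ factors one at a time, we get
\[
\big|F(z)-e^{|t|^2/2}\widehat\mu(t)\big|\le C(\tau z)^{M+1}.
\]
The last two bounds prove the lemma. $\square$

\section{The case of general test functions}\label{general}

\subsection{Regularity based on the splitting}

\begin{lemma}\label{split}
Let $J\ge1$, $p\ge2$ and $0<c<c_*$. There are non negative measures $\nu,\rho$ with $\mu=\nu+\rho$ and
\[
\int\<x\>^p\rho(dx)\le Ce^{-cn},\qquad|\widehat\nu(t)|\le C\<t\>^{-J}\quad\mbox{for all }t\in\R^d.
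\]
\end{lemma}

\textbf{Proof. Step 1 (the event to be removed).} With $\chi=(\chi_k)$ from (\ref{numm}), define a random seminorm by
\[
\|t\|_\chi^2=\frac1n\sum_{k=1}^n\chi_k|C_{n,k}^*t|^2\le|t|^2.
\]
For a unit vector $\xi$, the numbers $w_k=|C_{n,k}^*\xi|^2/\lambda$ lie in $[0,1]$ and add up to $n/\lambda$. For $\eta>0$, Markov's inequality and Jensen's inequality $\E(Z^{w_k})\le(\E Z)^{w_k}$ give
\[
\P(\|\xi\|_\chi\le2\eta)\le e^{4\eta n/\lambda}\prod_k\E e^{-\chi_kw_k/\eta}
\le\Big(e^{4\eta}\big(1-\theta+\theta e^{-1/\eta}\big)\Big)^{n/\lambda}.
\]
The base of this power tends to $1-\theta$ as $\eta\to0$. So, given $c'\in(c,c_*)$, we can fix $\eta$ such that the right side is at most $e^{-c'n}$.

Choose a finite $\eta$-net of the unit sphere, and let $A$ be the event that $\|\xi\|_\chi>2\eta$ at every point of the net. Then $\P(A^c)\le Ce^{-c'n}$. On $A$, the triangle inequality gives $\|\xi\|_\chi\ge\eta$ for every unit vector $\xi$. We set
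\[
\nu=\P(A\cap\{S_n\in\cdot\}),\qquad\rho=\P(A^c\cap\{S_n\in\cdot\}).
\]
Each possible value of $\chi_k$ has probability $\theta$ or $1-\theta$, so $\E(|X_k|^p\,|\,\chi)=\E(|X_k|^p\,|\,\chi_k)\le C$. By Minkowski's inequality, $\E(\<S_n\>^p\,|\,\chi)\le Cn^{p/2}$. Therefore $\int\<x\>^p\rho(dx)\le Cn^{p/2}e^{-c'n}\le Ce^{-cn}$.

\smallskip

\textbf{Step 2 (decay).} There is $a=a(m,r)>0$ such that
\begin{equation}\label{ball}
|\E e^{\ii y\cdot V_k}|\le(1+a|y|^2)^{-1/2},\qquad y\in\R^m.
\end{equation}
Indeed, the left side is $|\psi(|y|)|$, where $\psi$ is the characteristic function of one coordinate of a uniform point of $B(0,2r)$. This coordinate has positive variance and a density of bounded variation. Hence $1-|\psi(s)|^2$ is of exact order $s^2$ at zero, $|\psi(s)|<1$ for $s>0$, and $\psi(s)=O(1/s)$ at infinity. It follows that $s^{-2}(|\psi(s)|^{-2}-1)$ has a positive infimum $a$ on $(0,\infty)$.

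Put $K=J/\eta^2$. If $n<K\lambda$, we replace $(\nu,\rho)$ by $(0,\mu)$, and the lemma holds by (\ref{MZ}). Otherwise write $t=|t|\xi$ with $|\xi|=1$. The numbers $b_k=K|C_{n,k}^*\xi|^2/n$ lie in $[0,1]$, so $1+b_kx\ge(1+x)^{b_k}$ for $x\ge0$. Given $\chi$, the $Y_k$ are independent, and $Y_k=V_k$ when $\chi_k=1$. Thus (\ref{ball}) gives
\[
\big|\E(e^{\ii t\cdot S_n}\,|\,\chi)\big|
\le\prod_k\Big(1+b_k\frac{a|t|^2}K\Big)^{-\chi_k/2}
\le\Big(1+\frac{a|t|^2}K\Big)^{-K\|\xi\|_\chi^2/2}.
\]
On $A$ we have $K\|\xi\|_\chi^2\ge J$. Integrating over $A$ gives $|\widehat\nu(t)|\le C\<t\>^{-J}$. $\square$

\subsection{Integration by parts}

We fix a smooth compactly supported function $\zeta:\R^d\to[0,1]$, equal to one near the origin, and write $\zeta_R(x)=\zeta(x/R)$ for $R\ge1$.

\begin{lemma}\label{ibp}
Let $s\ge0$, $|\gamma|\le q$ and let $u\in C^{2q}(\R^d)$ be real valued. Then
\[
\int\<x\>^s|\partial_\gamma u|^2\,dx\le C_{d,q,s}\int\<x\>^s|u|\max_{|\beta|\le2q}|\partial_\beta u|\,dx.
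\]
\end{lemma}

\textbf{Proof.} The derivatives of $w_R=\<x\>^s\zeta_R$ up to order $q$ are bounded by $C_{d,q,s}\<x\>^s$, uniformly in $R$. Since $w_R$ has compact support,
\[
\int w_R\,(\partial_\gamma u)^2\,dx=(-1)^{|\gamma|}\int u\,\partial_\gamma(w_R\,\partial_\gamma u)\,dx.
\]
Apply Leibniz's rule on the right, and Fatou's lemma on the left as $R\to\infty$. $\square$

\subsection{Proofs of the results in Section \ref{results}}

\subsubsection{Proof of Proposition \ref{dens}}\label{proof-dens}

Take $M=2N+1$ and put $\delta=n^{-(M+1)/2}$. Let $\nu,\rho$ be given by Lemma \ref{split} with $J=(3M+3)+(2q+d+1)$. The bound on $\rho$ is contained in that lemma. Since $J>2q+d$, the measure $\nu$ has a density $v\in C^{2q}(\R^d)$. Set $u=v-g_M$.

\smallskip

\textbf{Step 1 (uniform bound).} We claim that
\begin{equation}\label{uhat}
|\widehat u(t)|\le C\delta\,\<t\>^{3M+3-J}=C\delta\,\<t\>^{-(2q+d+1)},\qquad t\in\R^d.
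\end{equation}
If $\<t\>^3\le\sqrt n$, write $\widehat u=(\widehat\mu-\widehat g_M)-\widehat\rho$. Lemma \ref{taylor} bounds the first term, and $|\widehat\rho(t)|\le Ce^{-cn}\le C\delta n^{-J/6}\le C\delta\<t\>^{-J}$.

If $\<t\>^3>\sqrt n$, then $1\le\delta\<t\>^{3M+3}$. Both $|\widehat\nu(t)|$ and $|\widehat g_M(t)|$ are at most $C\<t\>^{-J}$, by Lemma \ref{split} and (\ref{ghat}).

This proves (\ref{uhat}), and Fourier inversion gives
\[
\max_{|\beta|\le2q}\|\partial_\beta u\|_\infty\le C\delta.
\]

\textbf{Step 2 (weights).} Since $0\le\nu\le\mu$, inequality (\ref{MZ}) gives $\int\<x\>^p|u|\,dx\le C$. By Lemma \ref{ibp} and Step 1,
\begin{equation}\label{L2}
\int\<x\>^p|\partial_\gamma u|^2\,dx\le C\delta,\qquad|\gamma|\le q.
\end{equation}
As $2l-p\le-d-1$, the Cauchy--Schwarz inequality yields
\[
\int\<x\>^l|\partial_\gamma u|\,dx\le C\sqrt\delta=Cn^{-(N+1)/2}.
\]
Finally, $g_M-g_N=n^{-(N+1)/2}Pg$, where $P$ is a polynomial of degree at most $3M$ with coefficients bounded by $C$. So the same estimate holds for $v-g_N=u+(g_M-g_N)$. $\square$

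\subsubsection{Proof of Theorem \ref{main}}

Apply Proposition \ref{dens} with $l=l_0(f)$. The difference to be estimated is
\[
\int\partial_\gamma f\,d\rho+\int\partial_\gamma f\,(v-g_N)\,dx
=\int\partial_\gamma f\,d\rho+(-1)^q\int f\,\partial_\gamma(v-g_N)\,dx.
\]
To justify the integration by parts, perform it with $f\zeta_R$ in place of $f$ and let $R\to\infty$. Dominated convergence applies because $\<x\>^{l_q(f)}(v-g_N)$ and $\<x\>^{l_0(f)}\partial_\gamma(v-g_N)$ are integrable.

On the right side, the first term is at most $CL_q(f)e^{-cn}$ in absolute value, since $l_q(f)\le p$. The second is at most $CL_0(f)n^{-(N+1)/2}$. $\square$

\appendix

\section{Moments}\label{app}

This appendix serves only for the comparison in Remark \ref{compare}(ii). We show that Proposition \ref{dens} also holds for every integer $p\ge\max\{4N+6,\,2d+2,\,2l\}$.

Run Section \ref{proof-dens} up to (\ref{L2}) with $M=4N+3$, so that $\delta=n^{-2(N+1)}$, and with $2q+d$ in place of $q$. Sobolev's embedding on unit balls turns (\ref{L2}) into
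\[
|\partial_\beta u(x)|\le C\sqrt\delta\,\<x\>^{-p/2},\qquad|\beta|\le2q.
\]
Lemma \ref{ibp} with $s=3p/2$ now gives $\int\<x\>^{3p/2}|\partial_\gamma u|^2dx\le C\sqrt\delta=Cn^{-(N+1)}$ for $|\gamma|\le q$. Since $3p/2\ge2l+d+1$, the proof ends as before.

Theorem \ref{main} therefore holds for $p\ge\max\{4N+6,\,2d+2,\,2l_0(f),\,l_q(f)\}$. The first two entries are smaller than the order $16d(2q+(N+1)(N+3))$ used in \cite{BCP}.

\end{document}
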